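\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

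\begin{document}

\title[The Wegner estimate without a sign condition]{The Optimal Wegner Estimate for Lattice Alloy-Type Operators with Sign-Changing Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H_0$ be a real symmetric operator of finite range in $\ell^2(\bbZ^d)$, let $u\neq 0$ be a finitely supported real function on $\bbZ^d$, and consider
\[
H_\om=H_0+\sum_{n\in\bbZ^d}\om_n\,u(\dott-n),
\]
where the $\om_n$ are independent with uniformly H\"older continuous distributions. If $s(\dott)$ denotes their concentration function, we prove that
\[
\bbE\big[\tr\chi_J(H_{\om,\Lambda})\big]\leq C\,s(|J|)\,|\Lambda|
\]
for all bounded intervals $J$ and all finite $\Lambda\subset\bbZ^d$, at any strength of the disorder. Nothing is assumed about the sign or the mean of $u$. For bounded densities, the integrated density of states is therefore Lipschitz continuous. This includes the case $\sum_x u(x)=0$, which earlier Wegner estimates left open.

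In place of monotonicity, the proof uses a count of eigenvalue crossings obtained from a Donoghue $m$-function, together with an estimate showing that an eigenvalue is very unlikely to be almost stationary in many coupling constants at once.
\end{abstract}

\maketitle

{\scriptsize{\tableofcontents}}

\section{Introduction} \label{s1}

We begin with the operator-theoretic tool. To a self-adjoint operator $A$ in a Hilbert space $\cH$ and a closed subspace $\cN\subseteq\cH$, with orthogonal projection $P_\cN$, one attaches the Donoghue $m$-function
\begin{equation} \label{1.1}
M^{Do}_{A,\cN}(z)=zI_\cN+(z^2+1)G_{A,\cN}(z),\quad
G_{A,\cN}(z)=P_\cN(A-z)^{-1}P_\cN\big|_\cN,\quad z\in\rho(A)
\end{equation}
(see \cite{Do65}, \cite{GNWZ19}). Gesztesy, Littlejohn, Nichols, Piorkowski, and Stanfill \cite{GLNPS21} treat all self-adjoint realizations of a singular Sturm--Liouville expression by fixing one reference operator, compressing its resolvent to a subspace of dimension one or two, and reaching every other realization by a Krein-type formula. The entire family is thereby governed by one small matrix, and the perturbation need not have a sign. We carry this idea over to random operators, where the lack of a sign is a well-known obstacle.

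The operators in question are the alloy-type operators
\begin{equation} \label{1.2}
H_\om=H_0+V_\om,\quad V_\om(x)=\sum_{n\in\bbZ^d}\om_n\,u(x-n),\quad x\in\bbZ^d,
\end{equation}
in $\ell^2(\bbZ^d)$ and their restrictions $H_{\om,\Lambda}$ to subsets $\Lambda\subseteq\bbZ^d$. Here $H_0$ is, for instance, the discrete Laplacian, the single-site potential $u$ has finite support, and the $\om_n$ are independent, with concentration function
\begin{equation} \label{1.3}
s(\ve)=\sup_{n\in\bbZ^d}\,\sup_{t\in\bbR}\,\bbP\big(\om_n\in[t,t+\ve]\big),\quad \ve\geq0.
\end{equation}
For the Anderson model, $u=\delta_0$, with bounded densities, Wegner \cite{We81} showed that the expected number of eigenvalues of $H_{\om,\Lambda}$ in an interval $J$ is at most $C|J||\Lambda|$. For general distributions and nonnegative $u$, the optimal form of this estimate is
\begin{equation} \label{1.4}
\bbE\big[\tr\chi_J(H_{\om,\Lambda})\big]\leq C\,s(|J|)\,|\Lambda|;
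\end{equation}
Combes, Hislop, and Klopp \cite{CHK07} established it even in the continuum. These proofs rely on the fact that every eigenvalue increases with every $\om_n$.

Whether \eqref{1.4} survives when $u$ changes sign has been studied since the work of Klopp \cite{Kl95}. In the continuum, Wegner estimates are known in restricted energy regions \cite{Kl95}, \cite{HK02}, and for special classes of $u$ \cite{Ve02}, \cite{KV06}. On the lattice, the closest result is due to Veseli\'c \cite{Ve10}. For densities of bounded variation he obtained a bound that is linear in $|J|$ and polynomial in $|\Lambda|$, and he showed that it is linear in $|\Lambda|$ provided
\begin{equation} \label{1.5}
\overline u=\sum_{x\in\bbZ^d}u(x)\neq0.
\end{equation}
Leonhardt, Peyerimhoff, Tautenhahn, and Veseli\'c \cite{LPTV15} extended the polynomial bound to exponentially decaying $u$. These arguments restore monotonicity by finding a linear combination of translates of $u$ that is positive on $\Lambda$. If $\overline u=0$, the coefficients of such a combination must grow with $\Lambda$, and the resulting bound cannot be divided by $|\Lambda|$ in the infinite-volume limit. The subharmonicity methods of \cite{Bo09}, \cite{Kr12} and the fractional moment bounds of \cite{ETV11}, \cite{ESS14} lead to localization at large disorder, but they give a weaker dependence on $|J|$ than \eqref{1.4}. We refer to \cite{EKTV12} for a survey. To our knowledge, for $\overline u=0$ it has remained open whether \eqref{1.4} holds, and even whether bounded densities yield an absolutely continuous integrated density of states.

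We prove \eqref{1.4} for every finitely supported $u\neq0$, in every dimension, at all energies, and at any disorder. More precisely, if $s(\ve)\leq(K\ve)^\alpha$ for some $K>0$ and $\alpha\in(0,1]$, then Theorem \ref{t6.1} gives the local estimate
\begin{equation} \label{1.6}
\bbE\big[(\delta_x,\chi_J(H_{\om,\Lambda})\delta_x)\big]\leq C(1+Ka)^p\,s(|J|),\quad x\in\Lambda\subseteq\bbZ^d.
\end{equation}
Here $a$ is the size of the off-diagonal part of $H_0$, and $C,p$ depend only on $d$, $u$, $\alpha$, and the range of $H_0$. Even under \eqref{1.5}, this removes the assumption of bounded variation in \cite{Ve10}, and it admits singular distributions. For bounded densities we also obtain uniform bounds on all fractional moments of order less than one of the Green's function.

The proof rests on the formula
\begin{equation} \label{1.7}
\frac{\partial E}{\partial\om_n}=\sum_{y\in\bbZ^d}u(y)\varphi(n+y)^2
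\end{equation}
for an eigenvalue $E$ with real normalized eigenfunction $\varphi$. Let $\cN$ be the space of functions supported in $n+\supp(u)$. The matrix \eqref{1.1} shows that, as $\om_n$ runs through $\bbR$, the eigenvalues cross a typical level at most $\dim(\cN)$ times in total, whatever the volume. This controls all eigenvalues for which one of the derivatives \eqref{1.7} is not too small. If all of them are small in a box, then \eqref{1.7} determines $\varphi^2$ in the box from its values in a boundary layer, and the eigenvalue equation determines $V_\om$ wherever $\varphi$ is not small. Many values of the potential are then fixed by few parameters, which is unlikely.

Several ingredients have antecedents. Compressed resolvents are used for nonnegative random perturbations of finite rank in \cite{NNS13} and \cite{MD17}. Erd\H{o}s and Hasler \cite{EH12} derive Wegner estimates for random magnetic fields from the size, rather than the sign, of the gradient of an eigenvalue. Klopp \cite{Kl11} shows that relations between such gradients impose unlikely constraints on the potential. Recovering a potential from a density recalls the Hohenberg--Kohn theorem \cite{HK64}, and playing the size of a net against a small-ball probability is standard in random matrix theory \cite{RV08}. The main new step is Theorem \ref{t4.2}.

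The paper is arranged as follows. Section \ref{s2} contains the hypotheses, the Krein-type formula, and two elementary lemmas. The crossing count is derived in Section \ref{s3}, and almost stationary solutions are treated in Section \ref{s4}. Section \ref{s5} combines the two for bounded densities. The general theorem and its consequences follow in Section \ref{s6}. Section \ref{s7} illustrates the results and their limits for a dipole potential.

A few words on notation. We write $|x|$ for the maximum norm of $x\in\bbZ^d$, $B_\ell(x)=\{y\in\bbZ^d\,|\,|y-x|\leq\ell\}$, and $B_\ell=B_\ell(0)$. The lexicographic order on $\bbZ^d$ is denoted by $\prec$, and $\delta_x$ is the standard basis vector at $x$. For a finite set, $|\dott|$ is its cardinality, and for an interval, its length. Characteristic functions are denoted by $\chi$, and $\sigma(\dott)$, $\rho(\dott)$ stand for spectrum and resolvent set. Scalar products are linear in the second entry.

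\section{Some Background} \label{s2}

Our standing assumptions are the following.

\begin{hypothesis} \label{h2.1}
Let $d,R\in\bbN$, $K>0$, and $\alpha\in(0,1]$, and assume items $(i)$--$(iii)$: \\[1mm]
$(i)$ $H_0=(H_0(x,y))_{x,y\in\bbZ^d}$ is a real symmetric matrix with $H_0(x,y)=0$ for $|x-y|>R$, and
\begin{equation} \label{2.1}
a=\sup_{x\in\bbZ^d}\sum_{y\neq x}|H_0(x,y)|<\infty.
\end{equation}
$(ii)$ $u\colon\bbZ^d\to\bbR$ has finite, nonempty support. \\[1mm]
$(iii)$ The $\om_n$, $n\in\bbZ^d$, are independent real random variables, and the function \eqref{1.3} satisfies $s(\ve)\leq(K\ve)^\alpha$ for all $\ve>0$.
\end{hypothesis}

The diagonal of $H_0$ is arbitrary, and the $\om_n$ need be neither bounded nor identically distributed. We regard $\bbP$ as a product measure on $\bbR^{\bbZ^d}$. For $\Lambda\subseteq\bbZ^d$, the restriction of the matrix \eqref{1.2} to $\Lambda\times\Lambda$ is the sum of a real diagonal matrix and a bounded symmetric one. Hence it is essentially self-adjoint on the finitely supported functions in $\ell^2(\Lambda)$, and we denote its closure by $H_{\om,\Lambda}$. Functions on $\Lambda$ are extended by zero to $\bbZ^d$.

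\smallskip
\noindent
{\bf Notational Convention.} {\it The letter $C$ denotes positive constants that depend only on $d$, $R$, $u$, and $\alpha$. Its value may change from line to line.}
\smallskip

It is convenient to work with a normalized model.

\begin{hypothesis} \label{h2.2}
In addition to Hypothesis \ref{h2.1}, assume that
\begin{equation} \label{2.2}
K=1,\quad u(0)=1,\quad \supp(u)\subseteq\{y\in B_R\,|\,y\succeq0\},
\end{equation}
and abbreviate $r=|\supp(u)|$ and $b=\sum_y|u(y)|\geq1$.
\end{hypothesis}

\begin{remark} \label{r2.3}
This entails no loss of generality. Let $y_0$ be the lexicographically smallest point of $\supp(u)$ and put $\kappa=K/|u(y_0)|$. Then $\kappa H_\om$ has the form \eqref{1.2}, with background $\kappa H_0$, single-site potential $u(\dott+y_0)/u(y_0)$, and coupling constants $\kappa u(y_0)\om_{n-y_0}$. The new concentration function is $\widehat s(\ve)=s(\ve/K)\leq\ve^\alpha$, so \eqref{2.2} holds after enlarging $R$. The number $a$ is replaced by $\kappa a\leq CKa$. Finally,
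\[
\widehat s(\kappa\ve)=s(\ve/|u(y_0)|)\leq Cs(\ve),
\]
since $s$ is nondecreasing and subadditive. \hfill$\diamond$
\end{remark}

Next we record the form that Krein's formula takes for the function $G_{A,\cN}$ in \eqref{1.1}.

\begin{lemma} \label{l2.4}
Let $A$ be self-adjoint in $\cH$, let $\cN\subseteq\cH$ be finite-dimensional, and let $\Theta$ be self-adjoint in $\cN$. Put $A_t=A+t\Theta P_\cN$, $t\in\bbR$. Then the following items $(i)$ and $(ii)$ hold. \\[1mm]
$(i)$ If $\Im(z)>0$, then $G_{A,\cN}(z)$ is invertible, its inverse has negative definite imaginary part, and
\begin{equation} \label{2.3}
G_{A_t,\cN}(z)=\big[G_{A,\cN}(z)^{-1}+t\Theta\big]^{-1}.
\end{equation}
$(ii)$ If $E\in\rho(A)\cap\bbR$, then
\begin{equation} \label{2.4}
\sum_{t\in\bbR}\dim(\ker(A_t-E))\leq\dim(\cN).
\end{equation}
\end{lemma}
\begin{proof}
Write $G=G_{A,\cN}$. For $0\neq v\in\cN$ one has $\Im(v,G(z)v)=\Im(z)\|(A-z)^{-1}v\|^2>0$, which gives the first two claims in $(i)$. Compressing the second resolvent identity to $\cN$ yields $[I_\cN+tG(z)\Theta]G_{A_t,\cN}(z)=G(z)$, and \eqref{2.3} follows.

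If $(A_t-E)\psi=0$ with $\psi\neq0$, then $t\neq0$ and $\psi=-t(A-E)^{-1}\Theta P_\cN\psi$. Thus $P_\cN$ maps $\ker(A_t-E)$ injectively into the eigenspace of $G(E)\Theta$ for the eigenvalue $-1/t$. Eigenspaces for distinct eigenvalues are linearly independent, which proves \eqref{2.4}.
\end{proof}

The values of $V_\om$ are dependent, but they obey a joint small-ball estimate.

\begin{lemma} \label{l2.5}
Assume Hypothesis \ref{h2.2}. If $S\subset\bbZ^d$ is finite and $J_x$, $x\in S$, are compact intervals, then
\begin{equation} \label{2.5}
\bbP\big(V_\om(x)\in J_x\text{ for all }x\in S\big)\leq\prod_{x\in S}|J_x|^\alpha.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{2.2}, $V_\om(x)-\om_x$ depends only on the $\om_n$ with $n\prec x$. If $x$ is the largest point of $S$, then no $V_\om(y)$ with $y\in S\setminus\{x\}$ depends on $\om_x$. Integration over $\om_x$ therefore removes the condition at $x$ and contributes a factor of at most $|J_x|^\alpha$. The claim follows by induction on $|S|$.
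\end{proof}

The last tool is a version of the familiar selection of good cubes.

\begin{definition} \label{d2.6}
Let $f\colon\bbZ^d\to[0,\infty)$ and $\ell\in\bbN$. A point $x$ is called $\ell$-dominant for $f$ if $f(x)>0$ and $f(y)\leq2f(x)$ for all $y\in B_\ell(x)$. We also put $c_\ell=\sum_{y\in\bbZ^d}2^{-|y|/\ell}$.
\end{definition}

\begin{lemma} \label{l2.7}
Let $f\colon\bbZ^d\to[0,\infty)$ have finite support, and let $Y$ be its set of $\ell$-dominant points. Then
\begin{equation} \label{2.6}
f(x)\leq\sum_{y\in Y}2^{-|x-y|/\ell}f(y),\quad x\in\bbZ^d.
\end{equation}
In particular, $\sum_xf(x)\leq c_\ell\sum_{y\in Y}f(y)$.
\end{lemma}
\begin{proof}
Let $f(x)>0$. As long as the current point is not dominant, move to a point within distance $\ell$ at which $f$ is more than twice as large. After $j\geq0$ steps this ends at some $y\in Y$, with $|x-y|\leq j\ell$ and $f(x)\leq2^{-j}f(y)$.
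\end{proof}

\section{Spectral Averaging: One Coupling Constant} \label{s3}

In this section we bound the total distance that the eigenvalues travel inside an interval when a single coupling constant varies.

For finite $\Lambda$, let $\varphi_j=\varphi_j(\om)$, $1\leq j\leq|\Lambda|$, be a real orthonormal basis of eigenvectors of $H_{\om,\Lambda}$, with eigenvalues $E_j=E_j(\om)$. We choose these as Borel functions of $\om$, for instance by applying the Gram--Schmidt procedure to the projections of the $\delta_x$ onto each eigenspace. For $\varphi\colon\bbZ^d\to\bbR$ we introduce
\begin{equation} \label{3.1}
g_n(\varphi)=\sum_{y\in\bbZ^d}u(y)\varphi(n+y)^2,\quad n\in\bbZ^d.
\end{equation}

\begin{theorem} \label{t3.1}
Assume Hypothesis \ref{h2.2}. Let $\Lambda$ be finite, $n\in\bbZ^d$, and let $J$ be a bounded interval. Then, for all values of the $\om_{n'}$ with $n'\neq n$,
\begin{equation} \label{3.2}
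\int_\bbR d\om_n\,\sum_j\chi_J(E_j)\,|g_n(\varphi_j)|\leq r|J|.
\end{equation}
\end{theorem}
\begin{proof}
Let $A$ be the operator $H_{\om,\Lambda}$ at $\om_n=0$, let $\cN=\ell^2(\Lambda\cap(n+\supp(u)))$, and let $\Theta$ be multiplication by $u(\dott-n)$ in $\cN$. Then $H_{\om,\Lambda}=A_t$ with $t=\om_n$, $\dim(\cN)\leq r$, and $g_n(\varphi_j)=(\varphi_j,\Theta P_\cN\varphi_j)$.

By Rellich's theorem \cite[Sect.~II.6.1]{Ka80}, one can write $A_t=\sum_i\lambda_i(t)Q_i(t)$, $t\in\bbR$. Here the $\lambda_i$ are distinct real-analytic functions, and the $Q_i(t)$ are real-analytic, mutually orthogonal projections of constant ranks $\nu_i$ that sum to the identity. Differentiating $(A_t-\lambda_i(t))Q_i(t)=0$ and multiplying by $Q_i(t)$ on the left gives
\begin{equation} \label{3.3}
Q_i(t)\Theta P_\cN Q_i(t)=\lambda_i'(t)Q_i(t).
\end{equation}
Outside a discrete set of $t$, the numbers $\lambda_i(t)$ are distinct, so every $\varphi_j$ lies in the range of one $Q_i(t)$. By \eqref{3.3}, the integrand in \eqref{3.2} then equals $\sum_i\nu_i\chi_J(\lambda_i(t))|\lambda_i'(t)|$, regardless of the choice of basis. Changing variables on the intervals of monotonicity of each nonconstant $\lambda_i$, one finds that the integral equals
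\begin{equation} \label{3.4}
\int_{J\setminus\sigma(A)}dE\,\sum_i\nu_i\,\big|\{t\in\bbR\,|\,\lambda_i(t)=E\}\big|
=\int_{J\setminus\sigma(A)}dE\,\sum_{t\in\bbR}\dim(\ker(A_t-E)).
\end{equation}
An application of \eqref{2.4} completes the proof.
\end{proof}

\section{Almost Stationary Solutions: Many Coupling Constants} \label{s4}

Theorem \ref{t3.1} says little about eigenfunctions for which all nearby $g_n$ are small. We now show that such eigenfunctions can occur only for a very small set of potentials.

Throughout this section Hypothesis \ref{h2.2} is assumed. Put
\begin{equation} \label{4.1}
\theta=\frac{\alpha}{6c_R},\quad m=\Big\lceil\frac{r+5}{3\theta}\Big\rceil,\quad
k_0=\lceil2m\log_2(2b)\rceil.
\end{equation}
Let $q\in\bbN$ be the smallest integer with
\begin{equation} \label{4.2}
(1+\theta)^q>2\,[2(2m+q)R+1]^d,
\end{equation}
and set
\begin{equation} \label{4.3}
L=(2m+q)R,\quad p=|B_L|.
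\end{equation}
All these numbers depend only on $d$, $R$, $u$, and $\alpha$.

\begin{definition} \label{d4.1}
Let $J$ be an interval, $k\in\bbN$, and $x_0\in\bbZ^d$. A triple $(\om,E,\varphi)$, with $\om\in\bbR^{\bbZ^d}$, $E\in J$, and $\varphi\colon\bbZ^d\to\bbR$, is called $k$-flat at $x_0$ if the following items $(i)$--$(iii)$ hold: \\[1mm]
$(i)$ $|\varphi(x_0)|=1$, and $|\varphi(x)|\leq2$ for $x\in B_L(x_0)$. \\[1mm]
$(ii)$ $[(H_0+V_\om-E)\varphi](x)=0$ for every $x\in B_{L-R}(x_0)$ with $\varphi(x)\neq0$. \\[1mm]
$(iii)$ $|g_n(\varphi)|\leq4^{-k}$ for every $n\in B_{L-R}(x_0)$.
\end{definition}

No boundary condition enters this definition. This is why the next estimate is independent of $\Lambda$.

\begin{theorem} \label{t4.2}
Assume Hypothesis \ref{h2.2}. Let $|J|\leq1$, $k\geq k_0$, and $x_0,n\in\bbZ^d$. Then there is a Borel set $\cA_{k,n}\subseteq\bbR^{\bbZ^d}$ with the following properties $(i)$--$(iii)$: \\[1mm]
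$(i)$ If $(\om,E,\varphi)$ is $k$-flat at $x_0$, then $\om\in\cA_{k,n}$. \\[1mm]
$(ii)$ The function $\chi_{\cA_{k,n}}$ does not depend on the coordinate $\om_n$. \\[1mm]
$(iii)$ $\bbP(\cA_{k,n})\leq C(1+a)^p\,8^{-k}$.
\end{theorem}
\begin{proof}
Hypothesis \ref{h2.2} is invariant under translations, so we may take $x_0=0$. Put $\eta=2^{-k}$. Given a $k$-flat triple $(\om,E,\varphi)$, define its height function by
\begin{equation} \label{4.4}
h(x)=\min\big\{j\in\bbN\cup\{0\}\,\big|\,|\varphi(x)|\leq2^j\eta\big\},\quad x\in B_L,
\end{equation}
and write $h(X)=\sum_{x\in X}h(x)$ for $X\subseteq B_L$. Then $0\leq h(x)\leq k+1$, and $|\varphi(x)|>2^{h(x)-1}\eta$ whenever $h(x)\geq1$.

\smallskip
\noindent
{\it Step 1. The solution is large at many sites.} We claim that
\begin{equation} \label{4.5}
h(B_{2mR})\geq mk.
\end{equation}
By \eqref{4.1}, $\eta\leq(2b)^{-2m}$. We construct points $0=x_0\prec x_1\prec\dots\prec x_{2m-1}$ with $|x_j|\leq jR$ and $\varphi(x_j)^2\geq(2b)^{-j}$. Suppose $x_j$ has been found and $j\leq2m-2$. Then $|g_{x_j}(\varphi)|\leq\eta^2\leq\varphi(x_j)^2/2$, and \eqref{2.2}, \eqref{3.1} imply
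\[
\sum_{y\succ0}|u(y)|\,\varphi(x_j+y)^2\geq\varphi(x_j)^2/2.
\]
Hence $\varphi(x_j+y)^2\geq\varphi(x_j)^2/(2b)$ for some $y\in\supp(u)$ with $y\succ0$, and we put $x_{j+1}=x_j+y$. (If $r=1$, this argument shows that there are no $k$-flat triples.) At each of these $2m$ distinct points one has $|\varphi(x_j)|\geq(2b)^{-m}\geq\eta^{1/2}$, and so $h(x_j)\geq k/2$. This proves \eqref{4.5}.

\smallskip
\noindent
{\it Step 2. Choice of a box with a light boundary layer.} Write $D_\ell=B_{\ell+R}\setminus B_\ell$. There is an $\ell\in\{2mR,(2m+1)R,\dots,L-R\}$ such that
\begin{equation} \label{4.6}
h(D_\ell)\leq\theta\,h(B_\ell).
\end{equation}
Otherwise \eqref{4.5} and \eqref{4.2} would give $h(B_L)>(1+\theta)^qk>2k|B_L|$, contradicting $h\leq k+1\leq2k$. Take the smallest such $\ell$ and set
\begin{equation} \label{4.7}
S=\{x\in B_\ell\,|\,h(x)\geq1\text{ and }h(y)\leq2h(x)\text{ for all }y\in B_R(x)\}.
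\end{equation}
Both $\ell$ and $S$ are determined by $h$. The $R$-dominant points of $h\chi_{B_{\ell+R}}$ lie in $S\cup D_\ell$, so Lemma \ref{l2.7} yields $h(B_\ell)\leq c_R[h(S)+h(D_\ell)]$. Together with \eqref{4.1}, \eqref{4.5}, \eqref{4.6}, and $\alpha\leq1$, this gives
\begin{equation} \label{4.8}
\alpha h(S)-2h(D_\ell)\geq6\theta h(B_\ell)-3h(D_\ell)\geq3\theta h(B_\ell)\geq(r+5)k.
\end{equation}

\smallskip
\noindent
{\it Step 3. Types.} By the type of a $k$-flat triple we mean the following data:
\begin{itemize}
\item the function $h$ on $B_L$;
\item the signs of $\varphi(x)$, $x\in B_L$, with zero counted as positive;
\item the integers $\lfloor\varphi(x)^2/\eta^2\rfloor$, $x\in D_\ell$;
\item the integer $\lfloor E/\eta\rfloor$.
\end{itemize}
There are at most $(k+2)^p$ possible functions $h$. Given $h$, the integer $\lfloor\varphi(x)^2/\eta^2\rfloor$ takes at most $4^{h(x)}+1\leq2\cdot4^{h(x)}$ values. Since $|J|\leq1$, the integer $\lfloor E/\eta\rfloor$ takes at most $2^{k+1}$ values. Thus the number of types with a given $h$ is at most
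\begin{equation} \label{4.9}
4^p\,2^{k+1}\,2^{2h(D_\ell)}.
\end{equation}

\smallskip
\noindent
{\it Step 4. The type almost determines the potential on $S$.} Let $(\om,E,\varphi)$ and $(\om',E',\psi)$ be $k$-flat triples of the same type, and put $w=\varphi^2-\psi^2$. Then $|w|\leq\eta^2$ on $D_\ell$. For $x\in B_\ell$,
\begin{equation} \label{4.10}
w(x)=g_x(\varphi)-g_x(\psi)-\sum_{y\succ0}u(y)w(x+y),\quad |g_x(\varphi)-g_x(\psi)|\leq2\eta^2.
\end{equation}
Each point $x+y$ that occurs here lies in $D_\ell$, or lies in $B_\ell$ and is lexicographically larger than $x$. We run through $B_\ell$ in decreasing order. If $|w|\leq\mu\eta^2$, with $\mu\geq1$, on $D_\ell$ and at all points treated so far, then \eqref{4.10} gives $|w(x)|\leq[2+(b-1)\mu]\eta^2\leq(b+1)\mu\eta^2$ at the next point. Consequently, with $C_1=(b+1)^p$,
\begin{equation} \label{4.11}
|w(y)|\leq C_1\eta^2\quad\text{and}\quad|\varphi(y)-\psi(y)|\leq C_1\eta,\quad y\in B_{\ell+R}.
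\end{equation}
The second inequality follows from the first because $\varphi(y)$ and $\psi(y)$ have the same sign.

Now let $x\in S$ and $y\in B_R(x)$. By \eqref{4.4}, \eqref{4.7}, and \eqref{4.11},
\[
|\varphi(x)|,|\psi(x)|>2^{h(x)-1}\eta,\quad|\psi(y)|\leq4^{h(x)}\eta,
\]
\[
|\varphi(x)-\psi(x)|=\frac{|w(x)|}{|\varphi(x)|+|\psi(x)|}\leq C_12^{-h(x)}\eta.
\]
It follows that
\begin{equation} \label{4.12}
\bigg|\frac{\varphi(y)}{\varphi(x)}-\frac{\psi(y)}{\psi(x)}\bigg|
\leq\frac{|\varphi(y)-\psi(y)|}{|\varphi(x)|}+\frac{|\psi(y)|\,|\varphi(x)-\psi(x)|}{|\varphi(x)\psi(x)|}
\leq6C_12^{-h(x)}.
\end{equation}
By Definition \ref{d4.1}\,$(ii)$,
\[
V_\om(x)=E-H_0(x,x)-\sum_{y\neq x}H_0(x,y)\frac{\varphi(y)}{\varphi(x)},
\]
and the same formula holds for $(\om',E',\psi)$. Since $|E-E'|\leq\eta\leq2\cdot2^{-h(x)}$, we conclude from \eqref{2.1} and \eqref{4.12} that
\begin{equation} \label{4.13}
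|V_\om(x)-V_{\om'}(x)|\leq6C_1(1+a)2^{-h(x)},\quad x\in S.
\end{equation}

\smallskip
\noindent
{\it Step 5. The exceptional set.} For each type that occurs, fix one $k$-flat triple $(\om',E',\psi)$ of that type. Consider the set of all $\om$ satisfying \eqref{4.13} for every $x\in S\setminus(n+\supp(u))$, and let $\cA_{k,n}$ be the union of these finitely many closed sets. Property $(i)$ follows from Step 4. Property $(ii)$ holds because $V_\om(x)$ does not depend on $\om_n$ for $x\notin n+\supp(u)$.

At most $r$ sites have been removed from $S$, each of height at most $k+1$. By Lemma \ref{l2.5}, the set belonging to one type therefore has probability at most
\[
[12C_1(1+a)]^p\,2^{-\alpha h(S)+r(k+1)}.
\]
Multiplying by \eqref{4.9}, using \eqref{4.8}, and summing over $h$, one obtains
\[
\bbP(\cA_{k,n})\leq(k+2)^p\,[48C_1(1+a)]^p\,2^{(r+1)(k+1)}\,2^{-(r+5)k}
\leq C(1+a)^p(k+2)^p\,2^{-4k}.
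\]
Since $(k+2)^p2^{-k}\leq C$, property $(iii)$ follows.
\end{proof}

\section{Wegner Estimates: Bounded Densities} \label{s5}

We now combine Theorems \ref{t3.1} and \ref{t4.2}. In Section \ref{s6} the bound on the densities will be large, so it is important that it enters the estimate only linearly.

\begin{hypothesis} \label{h5.1}
In addition to Hypothesis \ref{h2.2}, assume that each $\om_n$ has a density bounded by $\varrho\in(0,\infty)$.
\end{hypothesis}

\begin{theorem} \label{t5.2}
Assume Hypothesis \ref{h5.1}. Then for every finite $\Lambda\subset\bbZ^d$, every $x\in\Lambda$, and every bounded interval $J$,
\begin{equation} \label{5.1}
\bbE\big[(\delta_x,\chi_J(H_{\om,\Lambda})\delta_x)\big]\leq C(1+a)^p\varrho\,|J|.
\end{equation}
\end{theorem}
\begin{proof}
By subdividing $J$ we may assume that $|J|\leq1$. For $x_0\in\Lambda$ put
\begin{equation} \label{5.2}
F_{x_0}(\om)=\sum_j\chi_J(E_j)\,\varphi_j(x_0)^2\,\chi_{Y_j}(x_0),
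\end{equation}
where $Y_j$ is the set of $L$-dominant points of $\varphi_j^2$. Lemma \ref{l2.7}, applied to each $\varphi_j^2$, gives
\begin{equation} \label{5.3}
(\delta_x,\chi_J(H_{\om,\Lambda})\delta_x)=\sum_j\chi_J(E_j)\varphi_j(x)^2
\leq\sum_{x_0\in\Lambda}2^{-|x-x_0|/L}F_{x_0}(\om).
\end{equation}
As $c_L\leq C$, it suffices to bound $\bbE[F_{x_0}]$ by the right-hand side of \eqref{5.1}.

Fix $x_0$, and let $\cA_{k,n}$ be the sets provided by Theorem \ref{t4.2} for $x_0$ and $J$. We discard the null set $\bigcap_{k\geq k_0}\cA_{k,x_0}$. Consider an index $j$ with $E_j\in J$ and $x_0\in Y_j$, and put
\[
\varphi=\varphi_j/\varphi_j(x_0),\quad\gamma=\max_{n\in B_{L-R}(x_0)}|g_n(\varphi)|.
\]
The triple $(\om,E_j,\varphi)$ satisfies item $(i)$ of Definition \ref{d4.1} by dominance. It satisfies item $(ii)$ because $\varphi$ vanishes outside $\Lambda$ and solves the eigenvalue equation in $\Lambda$. Hence it is $k$-flat at $x_0$ whenever $\gamma\leq4^{-k}$. In particular, $\gamma>0$ outside the discarded set.

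Either $\gamma>4^{-k_0}$, or $4^{-k-1}<\gamma\leq4^{-k}$ for some $k\geq k_0$. In the second case $\om\in\cA_{k,n}$ for all $n$. In both cases,
\begin{equation} \label{5.4}
\gamma^{-1}\leq W_n(\om):=4^{k_0}+\sum_{k\geq k_0}4^{k+1}\chi_{\cA_{k,n}}(\om),\quad n\in\bbZ^d.
\end{equation}
If $n$ attains the maximum defining $\gamma$, then $\varphi_j(x_0)^2=\gamma^{-1}|g_n(\varphi_j)|$. Therefore, almost surely,
\begin{equation} \label{5.5}
F_{x_0}(\om)\leq\sum_{n\in B_{L-R}(x_0)}W_n(\om)\sum_j\chi_J(E_j)\,|g_n(\varphi_j)|.
\end{equation}
By Theorem \ref{t4.2}, $W_n$ does not depend on $\om_n$, and
\[
\bbE[W_n]\leq4^{k_0}+C(1+a)^p\sum_{k\geq k_0}4^{k+1}8^{-k}\leq C(1+a)^p.
\]
In the $n$th term of \eqref{5.5} we integrate over $\om_n$ first, bound its density by $\varrho$, and apply Theorem \ref{t3.1}. The result is
\[
\bbE[F_{x_0}]\leq\sum_{n\in B_{L-R}(x_0)}\varrho\,r|J|\,\bbE[W_n]\leq C(1+a)^p\varrho\,|J|.\qedhere
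\]
\end{proof}

\section{Wegner Estimates: H\"older Continuous Distributions} \label{s6}

We return to the generality of Hypothesis \ref{h2.1}. The main theorem follows from Theorem \ref{t5.2} by smoothing the coupling constants at the scale of the energy interval.

\subsection{The Main Estimate}

\begin{theorem} \label{t6.1}
Assume Hypothesis \ref{h2.1}. There are constants $C$ and $p$, depending only on $d$, $R$, $u$, and $\alpha$, such that the following items $(i)$--$(iii)$ hold for all $\Lambda\subseteq\bbZ^d$ and $x\in\Lambda$. \\[1mm]
$(i)$ For all $E\in\bbR$ and $\ve>0$,
\begin{equation} \label{6.1}
\bbE\big[\Im\big(\delta_x,(H_{\om,\Lambda}-E-i\ve)^{-1}\delta_x\big)\big]\leq C(1+Ka)^p\,\frac{s(\ve)}{\ve}.
\end{equation}
$(ii)$ For every bounded interval $J$,
\begin{equation} \label{6.2}
\bbE\big[(\delta_x,\chi_J(H_{\om,\Lambda})\delta_x)\big]\leq C(1+Ka)^p\,s(|J|).
\end{equation}
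$(iii)$ If $\Lambda$ is finite, then for every bounded interval $J$,
\begin{equation} \label{6.3}
\bbE\big[\tr\chi_J(H_{\om,\Lambda})\big]\leq C(1+Ka)^p\,s(|J|)\,|\Lambda|.
\end{equation}
\end{theorem}
\begin{proof}
By Remark \ref{r2.3} we may assume Hypothesis \ref{h2.2}. Put $z=E+i\ve$, and suppose first that $\Lambda$ is finite.

Let $\xi_n$, $n\in\bbZ^d$, be uniformly distributed on $[0,1]$ and independent of each other and of $\om$. Set $\om_n'=\om_n+\ve\xi_n$. The concentration function of the $\om_n'$ is at most $s$, and $\om_n'$ has the density
\[
t\mapsto\ve^{-1}\bbP(\om_n\in[t-\ve,t])\leq s(\ve)/\ve.
\]
Thus $\om'$ satisfies Hypothesis \ref{h5.1} with $\varrho=s(\ve)/\ve$. By Theorem \ref{t5.2}, the averaged spectral measure of $H_{\om',\Lambda}$ at $\delta_x$ has a density bounded by $C(1+a)^ps(\ve)/\ve$. Integrating the Poisson kernel against this measure gives \eqref{6.1} with $\om'$ in place of $\om$.

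Since $|V_{\om'}-V_\om|\leq b\ve$ and $\|(H_{\om,\Lambda}-z)^{-1}\|\leq1/\ve$, the resolvent identity implies
\begin{equation} \label{6.4}
\big\|(H_{\om,\Lambda}-z)^{-1}\delta_x\big\|\leq(1+b)\big\|(H_{\om',\Lambda}-z)^{-1}\delta_x\big\|.
\end{equation}
For self-adjoint $A$ one has $\Im(\delta_x,(A-z)^{-1}\delta_x)=\ve\|(A-z)^{-1}\delta_x\|^2$. Hence \eqref{6.1} for $\om$ follows from \eqref{6.4}.

If $\Lambda$ is infinite, exhaust it by finite sets $\Lambda_j$. The operators $H_{\om,\Lambda_j}\oplus0$ converge to $H_{\om,\Lambda}$ on the core of finitely supported functions, and therefore in the strong resolvent sense. Dominated convergence then extends \eqref{6.1} to $\Lambda$. This proves $(i)$.

If $J$ has center $E$ and length $\ve>0$, then $\chi_J(\lambda)\leq2\ve\Im[(\lambda-z)^{-1}]$ for $\lambda\in\bbR$, so $(i)$ implies $(ii)$. The case $|J|=0$ follows by letting $\ve\downarrow0$. Summing \eqref{6.2} over $x\in\Lambda$ yields $(iii)$.
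\end{proof}

If $H_0$ commutes with translations and the $\om_n$ are identically distributed, the integrated density of states is $N(E)=\bbE[(\delta_0,\chi_{(-\infty,E]}(H_\om)\delta_0)]$. Taking $\Lambda=\bbZ^d$ in \eqref{6.2} gives the following result.

\begin{corollary} \label{c6.2}
Assume Hypothesis \ref{h2.1}. Suppose that $H_0$ commutes with translations and that the $\om_n$ are identically distributed. Then
\begin{equation} \label{6.5}
|N(E)-N(E')|\leq C(1+Ka)^p\,s(|E-E'|),\quad E,E'\in\bbR.
\end{equation}
In particular, if $\om_0$ has a bounded density, then $N$ is Lipschitz continuous on $\bbR$.
\end{corollary}

\subsection{Fractional Moments of the Green's Function}

The constants in Theorem \ref{t6.1} do not depend on the diagonal of $H_0$. Combined with \eqref{2.3}, this uniformity controls the whole compressed resolvent, and not only its imaginary part. For monotone models, bounds of this kind go back to \cite{AM93}; see \cite{AENSS06} for their connection with dissipative operators.

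\begin{theorem} \label{t6.3}
Assume Hypothesis \ref{h2.1} with $\alpha=1$, and put $C_W=C(1+Ka)^pK$, with $C$ and $p$ as in \eqref{6.1}. Let $\Lambda\subseteq\bbZ^d$ and $\Im(z)>0$. Then the following items $(i)$ and $(ii)$ hold. \\[1mm]
$(i)$ If $X\subseteq\Lambda$ is finite and $\cN=\ell^2(X)$, then
\begin{equation} \label{6.6}
\bbP\big(\|G_{H_{\om,\Lambda},\cN}(z)\|\geq t\big)\leq4C_W|X|/t,\quad t>0.
\end{equation}
$(ii)$ For all $x,y\in\Lambda$ and $\beta\in(0,1)$,
\begin{equation} \label{6.7}
\bbE\big[|(\delta_x,(H_{\om,\Lambda}-z)^{-1}\delta_y)|^\beta\big]\leq(8C_W)^\beta/(1-\beta).
\end{equation}
\end{theorem}
\begin{proof}
Let $T=G_{H_{\om,\Lambda},\cN}(z)^{-1}$. By \eqref{2.3}, for $\tau\in\bbR$ the matrix $(T+\tau)^{-1}$ is the compressed resolvent of $H_{\om,\Lambda}+\tau P_\cN$. This operator is again covered by Hypothesis \ref{h2.1}, with the same $a$ and $R$. Hence \eqref{6.1} gives
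\begin{equation} \label{6.8}
\bbE\big[\tr\Im\big((T+\tau)^{-1}\big)\big]\leq C_W|X|,\quad\tau\in\bbR.
\end{equation}
Since $\Im(T)<0$, the function $\tau\mapsto(T+\tau)^{-1}$ is bounded and analytic for $\Im(\tau)\leq0$. Its value $Z=(T-i/t)^{-1}$ at $\tau=-i/t$ is therefore the Poisson average of its values on $\bbR$. By \eqref{6.8}, $\bbE[\tr\Im(Z)]\leq C_W|X|$. Moreover,
\[
\Im(Z)=Z\big[t^{-1}-\Im(T)\big]Z^*\geq t^{-1}ZZ^*.
\]
If $\|T^{-1}\|\geq t$, there is a unit vector $v$ with $\|Tv\|\leq1/t$. Then $\|Z\|\geq t/2$, and so $\tr\Im(Z)\geq t/4$. Markov's inequality now proves $(i)$. For $(ii)$, take $X=\{x,y\}$ and integrate $\beta t^{\beta-1}\min\{1,8C_W/t\}$ over $t>0$.
\end{proof}

\begin{remark} \label{r6.4}
$(i)$ The factor $s(|J|)$ cannot be improved in the class considered here. For $H_0=0$ and $u=\delta_0$, the left-hand side of \eqref{6.2} equals $\bbP(\om_x\in J)$. \\[1mm]
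$(ii)$ The finite support of $u$ is used in Theorem \ref{t3.1} and in \eqref{4.10}. The reality of $H_0$ is used in \eqref{4.11}, where $\varphi$ is recovered from $\varphi^2$ and finitely many signs. We make no claim for infinitely supported $u$, for complex hopping terms, or for operators in $L^2(\bbR^d)$. \hfill$\diamond$
\end{remark}

\section{A Dipole Example} \label{s7}

The simplest single-site potential that violates \eqref{1.5} is
\begin{equation} \label{7.1}
u=\delta_0-\delta_{e_1},\quad V_\om(x)=\om_x-\om_{x-e_1},\quad g_n(\varphi)=\varphi(n)^2-\varphi(n+e_1)^2,
\end{equation}
where $e_1=(1,0,\dots,0)$. We use it to illustrate the theorem and to show that two features of its statement are needed.

\begin{example}[The Full Lattice] \label{e7.1}
Let $H_0$ be the adjacency matrix of $\bbZ^d$, and let the $\om_n$ be uniformly distributed on $[-\lambda/2,\lambda/2]$. Then $\alpha=1$, $K=1/\lambda$, and $a=2d$. By Corollary \ref{c6.2}, the density of states exists for every $\lambda>0$ and is bounded by $C\lambda^{-1}(1+2d/\lambda)^p$.

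No deterministic lower bound on the $g_n$ is available here. If $\om$ is constant, then $\varphi\equiv1$ solves $H_\om\varphi=2d\varphi$ and has $g_n(\varphi)=0$ for all $n$.
\end{example}

\begin{example}[Randomness on a Sublattice] \label{e7.2}
Let $d=1$, let $H_0(2j,2j+1)=H_0(2j+1,2j)=1$ for $j\in\bbZ$, and let all other entries of $H_0$ vanish. Suppose that $\om_n$ is uniformly distributed on $[-1,1]$ for even $n$, but that $\om_n=0$ for odd $n$, in violation of Hypothesis \ref{h2.1}\,$(iii)$. For $\Lambda=\{0,1\}$,
\[
H_{\om,\Lambda}=\begin{pmatrix}\om_0&1\\1&-\om_0\end{pmatrix},\quad
\bbE\big[\tr\chi_{[1,1+\ve]}(H_{\om,\Lambda})\big]=(2\ve+\ve^2)^{1/2}
\]
for small $\ve>0$. Thus the linear Wegner estimate fails. It cannot be obtained by averaging over one coupling constant, and the hypothesis of randomness at every site cannot simply be dropped.
\end{example}

\begin{example}[Weak Disorder] \label{e7.3}
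For $u=\delta_0$, the constant in \eqref{6.2} does not depend on $Ka$. For the dipole it must. Consider Example \ref{e7.1} with $d=1$ and $\Lambda=\{1,\dots,\ell-1\}$, where $\ell\geq4$ is even. The largest eigenvalue $E_0$ of the restriction of $H_0$ to $\Lambda$ is simple, with eigenfunction $\varphi(x)=(2/\ell)^{1/2}\sin(\pi x/\ell)$. One has $|g_n(\varphi)|\leq2\pi\ell^{-2}$ for $0\leq n\leq\ell-1$, and $g_n(\varphi)=0$ otherwise.

For fixed $\ell$, the largest eigenvalue of $H_{\om,\Lambda}$ equals $E_0+\sum_n\om_ng_n(\varphi)+O(\lambda^2)$ as $\lambda\downarrow0$. The sum has mean zero and variance at most $\pi^2\lambda^2\ell^{-3}/3$. By Chebyshev's inequality, its modulus is at most $4\lambda\ell^{-3/2}$ with probability at least $3/4$. Let $J$ be the interval with center $E_0$ and length $10\lambda\ell^{-3/2}$, and let $x=\ell/2$. Since $\varphi(x)^2=2/\ell$, one obtains for all sufficiently small $\lambda$ that
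\[
\bbE\big[(\delta_x,\chi_J(H_{\om,\Lambda})\delta_x)\big]\geq\frac{3}{4\ell}\geq\frac{3}{40}\,\ell^{1/2}\,s(|J|).
\]
As $\ell$ is arbitrary, the factor $(1+Ka)^p$ in \eqref{6.2} cannot be replaced by a bounded function of $Ka$.
\end{example}

\end{document}
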